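\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\subjclass[2020]{Primary: 52B20; Secondary: 11F20, 52C07, 14M25}
\keywords{Lattice simplices, Ehrhart polynomial, $h^\ast$-vector, Dedekind sums, Scott's inequality}

\begin{document}

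\begin{abstract}
  The $d$-dimensional lattice polytopes of normalized volume at most $N$ have
  $\Theta(N^d)$ different Ehrhart polynomials. We show that the number of those
  which come from simplices is $N^{d-\Theta(\sqrt d)}$. In particular, in every
  dimension $d\ge2$ almost no Ehrhart polynomial is that of a simplex. For
  tetrahedra we find the exact exponent, which is $7/4$.
\end{abstract}

\title{On Ehrhart Polynomials of Lattice Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \emph{lattice $d$-polytope} $P\subseteq\R^d$ is a $d$-dimensional polytope with
vertices in $\Z^d$. Its \emph{normalized volume} $\Vol(P)$ is $d!$ times its
volume. Its \emph{Ehrhart polynomial} $k\mapsto|kP\cap\Z^d|$ carries the same
information as its \emph{$h^*$-polynomial}, defined by
\[
  \sum_{k\ge0}|kP\cap\Z^d|\,t^k=\frac{h^*(t)}{(1-t)^{d+1}},\qquad
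  h^*(t)=1+h_1^*t+\dots+h_d^*t^d .
\]
The $h_k^*$ are nonnegative integers and $h^*(1)=\Vol(P)$, see \cite{BR}.

\smallskip

For $d=2$ these data amount to the numbers $b$ and $i$ of boundary and interior
lattice points, and Scott \cite{Scott} found all pairs $(b,i)$ that occur. Many
arguments in Ehrhart theory proceed by reduction to simplices. This led
Hofscheier, Nill and \"Oberg to ask what becomes of the set of Ehrhart
polynomials when only simplices are allowed. In the plane they found infinitely
many gaps.

\begin{thm}[\cite{HNO}]\label{thm:hno}
  No lattice triangle satisfies
  $\frac{c-1}2b-(c-1)<i<\frac c2b-c(c+2)$ for an integer $c\ge2$.
\end{thm}

Hamm \cite{Hamm} explained the periodic patterns between these gaps. In higher
dimensions there are necessary conditions for simplices of prime volume
\cite{Hig}, an enumeration of the tetrahedra with up to eleven interior lattice
points \cite{Bal}, and results on limits of normalized $h^*$-vectors and their
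local variants \cite{BBCHV,BHMMV}. We are not aware of an earlier result on the
growth rate of the number of Ehrhart polynomials of simplices in any dimension
$d\ge3$.

\smallskip

In this paper we answer the question of \cite{HNO} quantitatively in all
dimensions. Let $\Pm_d(N)$ be the set of Ehrhart polynomials of lattice
$d$-polytopes of normalized volume at most $N$, and let
$\Tm_d(N)\subseteq\Pm_d(N)$ consist of those of simplices. The size of $\Pm_d(N)$
is of order $N^d$ (Proposition~\ref{prop:soft}). Passing to simplices lowers the
exponent by an amount of order exactly $\sqrt d$.

\begin{thm}\label{thm:main}
  There is an absolute constant $C$ such that for all $d\ge2$ and $N\ge N_0(d)$,
  \[
    N^{\,d-C\sqrt d}\;\le\;|\Tm_d(N)|\;\le\;N^{\,d-\sqrt d/32}.
  \]
\end{thm}

The lattice length of an edge of a triangle divides its normalized volume, so
$|\Tm_2(N)|=N^{1+o(1)}$. In the next dimension the exponent is not an integer.

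\begin{thm}\label{thm:tetra}
  We have $|\Tm_3(N)|=N^{7/4+o(1)}$.
\end{thm}

We also record two simpler facts. The second shows that gaps as in
Theorem~\ref{thm:hno} occur near every direction, in every dimension.

\begin{prop}\label{prop:soft}
  Let $d\ge2$.
  \begin{enumerate}
  \item For large $N$, the ratio $|\Pm_d(N)|/N^d$ lies between two positive
    constants depending on $d$.
  \item The set of polynomials $h^*/\Vol$ of lattice $d$-simplices has countable
    closure. Every nonempty open cone in $\R^d$ contains a nonempty open cone
    which avoids the vectors $(h_1^*,\dots,h_d^*)$ of all lattice $d$-simplices.
  \end{enumerate}
\end{prop}

\begin{remark}
  \leavevmode
  \begin{enumerate}
  \item By the Hermite normal form, the number of inequivalent lattice
    $d$-simplices of normalized volume at most $N$ is also of order $N^d$. So on
    average, a polynomial in $\Tm_d(N)$ is shared by $N^{\Theta(\sqrt d)}$
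    simplices.
  \item A lattice simplex is described by a finite abelian group, see
    Section~\ref{sec:upper}. By \eqref{eq:saving} below, groups with $r$
    generators yield at most $N^{d-(d-1)/(16r)+o(1)}$ Ehrhart polynomials. A
    positive proportion of all simplices have a cyclic group. Nevertheless, for
    large $d$ almost every polynomial in $\Tm_d(N)$ requires at least a constant
    times $\sqrt d$ generators.
  \item In algebraic geometry, $\Tm_d(N)$ is the set of Hilbert polynomials of
    polarized $\mathbb{Q}$-factorial toric $d$-folds of Picard number one and
    degree at most $N$. Its size is also the number of sequences of orbifold
    Betti numbers of the quotients $\CC^{d+1}/G$, where
    $G\subseteq\mathrm{SL}_{d+1}(\CC)$ is abelian of order at most $N$.
  \item The use of Fourier analysis and Dedekind sums in Ehrhart theory is
    classical \cite{Pom,DR,BR}. Lemma~\ref{lem:tail} is a relative form of the
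    bound for the discrepancy of a lattice rule by its figure of merit
    \cite{NS}. Proposition~\ref{prop:soft}(2) uses closed subgroups of a torus
    in the spirit of Lawrence \cite{Law}; compare the limit theorem in
    \cite{BBCHV}.
  \item We have not optimized the constants in Theorem~\ref{thm:main}, and we do
    not determine the exact exponent for any $d\ge4$.
  \end{enumerate}
\end{remark}

Unless stated otherwise, the constants implied by $O$, $\ll$ and $\asymp$, and
the rate of each $o(1)$, depend only on $d$. We write $\{t\}$ for the fractional
part and $\sigma(t)=\{t\}-\frac12$. The norm of an element of $\CC[z]/(z^n)$ is
the largest absolute value of a coefficient.

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

By \cite[Theorem~2.3]{BH}, lattice $d$-simplices with ordered vertices correspond,
up to equivalence, to the finite subgroups $G\subseteq(\R/\Z)^{d+1}$ on which the
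sum of the coordinates vanishes. Here $\Vol=|G|$ and
$h^*(t)=\sum_{x\in G}t^{\{x_0\}+\dots+\{x_d\}}$.

We use the dual description. The annihilator $L\subseteq\Z^{d+1}$ of $G$ is a
lattice of index $V=|G|$ containing $\one=(1,\dots,1)$. Let $\psi_0,\dots,\psi_d$
be the images of the unit vectors in $A=\Z^{d+1}/L$. Then
\begin{equation}\label{eq:hstar}
  \frac{h^*(e^z)}{V}=\E_g\prod_{l=0}^d e^{z\{g(\psi_l)\}},
\end{equation}
where $\E_g$ is the average over $g\in\Hom(A,\R/\Z)$. Conversely, let
$\psi_0,\dots,\psi_d$ be any elements with sum zero in a finite abelian group
$A$. The subgroup that they generate defines a simplex with $\Vol\le|A|$, and the
right hand side of \eqref{eq:hstar} equals $h^*(e^z)/\Vol$ for this simplex.

\smallskip

The \emph{height} of $\xi\in\Z^{d+1}$ is $\hgt(\xi)=\prod_l\max(1,|\xi_l|)$. There
are $O(K(\log 2K)^d)$ vectors of height at most $K$. By partial summation, a fixed
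polynomial in $\{t\}$, viewed as a function on $\frac1V\Z/\Z$, has Fourier
coefficients $O(1/\max(1,|\xi|))$ for $|\xi|\le V/2$. So in $\CC[z]/(z^{d+1})$ we
have
\begin{equation}\label{eq:fourier}
  \frac{h^*(e^z)}{V}=\sum_{\xi\in L\cap(-V/2,V/2]^{d+1}}c_V(\xi),
  \qquad \|c_V(\xi)\|\ll\frac1{\hgt(\xi)},
\end{equation}
where $c_V$ does not depend on $L$. The left hand side determines $h^*/V$ through
a fixed invertible linear map.

\begin{lemma}\label{lem:tail}
  Let $U\subseteq\R^{d+1}$ be a linear subspace such that all vectors in
  $L\setminus U$ have height at least $K$. Then $V$ and $L\cap U$ determine each
  $h_k^*$ up to an error $O(V(\log 2V)^{d+1}/K)$.
\end{lemma}

\begin{proof}
  Consider the boxes $Q=\prod_l[-b_l,b_l]$ with $b_l\in\{1,2,4,\dots\}$ and
  $b_l\le V$. Each $\xi$ in \eqref{eq:fourier} lies in such a box with
  $\prod b_l\ll\hgt(\xi)$. It therefore suffices to show that
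  $|Q\cap L|\ll\prod b_l/K$ whenever $Q$ meets $L\setminus U$.

  Put $|\xi|_Q=\sum|\xi_l|/b_l$. Among the vectors of $L\setminus U$ of minimal
  norm, let $\xi$ be the lexicographically largest. Then $|\xi|_Q\le d+1$. We
  claim that the $\hgt(\xi)$ integer points of $\prod_l[0,\max(1,|\xi_l|))$ are
  distinct modulo $L$. Otherwise there is a nonzero $\zeta\in L$ with
  $|\zeta_l|\le\max(0,|\xi_l|-1)$ for all $l$. It is shorter than $\xi$, so it
  lies in $U$, and $\xi\pm\zeta\in L\setminus U$. Since
  $|\xi+\zeta|_Q+|\xi-\zeta|_Q=2|\xi|_Q$, both vectors have minimal norm. One of
  them is lexicographically larger than $\xi$, a contradiction.

  Hence $Q\cap L$ has at least $K$ disjoint integer translates inside $(d+2)Q$.
\end{proof}

We fix $V\ge2$ and the isomorphism type of $A$. As $A$ has $d$ generators, there
are $V^{o(1)}$ types. Write $|\End A|=V^\eta$. Then $\eta\ge1$, and $\eta$ is at
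most the number of generators of $A$. For each prime $p$, the endomorphism ring
of the $p$-part of $A$ is, modulo its radical, a product of matrix rings over
$\F_p$ of total size at most $d$. So a proportion at least $2^{-d}$ of its
elements are units, and $|\Aut A|=V^{\eta+o(1)}$. We set
\[
  \kappa=\tfrac1{4\eta},\qquad K=V^\kappa,\qquad\lambda=\tfrac12+\kappa .
\]

Let $U$ be the span of the vectors of height at most $K$ in $L$. We also fix
$\rho=\dim U-1$. Choose a basis $\one,\xi_1,\dots,\xi_\rho$ of $U$ among these
vectors, and let $L_0$ be the lattice it generates. There are at most
$K^\rho V^{o(1)}$ possibilities for $L_0$. We have
\[
  \Z^{d+1}/L_0\cong\Gamma\oplus\Z^{d-\rho},\qquad\Gamma=(U\cap\Z^{d+1})/L_0 .
\]
The group $\Gamma$ has $\rho$ generators, since $\one$ is primitive. Its order
divides the maximal minors of the basis, so $|\Gamma|\ll K^\rho$.

Let $r_{p,k}$ denote the number of invariant factors divisible by $p^k$. By the
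Cauchy--Schwarz inequality and $r_{p,k}(\Gamma)\le\rho$,
\[
  \log|\Hom(\Gamma,A)|=\sum_{p,k}r_{p,k}(\Gamma)\,r_{p,k}(A)\log p
  \le\sqrt{\rho\log|\Gamma|}\,\sqrt{\log|\End A|}
  \le\bigl(\tfrac\rho2+o(1)\bigr)\log V .
\]
So there are at most $V^{\lambda\rho+o(1)}$ pairs consisting of a lattice $L_0$ and
a homomorphism $\Gamma\to A$.

We now count in two ways. Each pair extends to $V^{d-\rho}$ homomorphisms
$\Z^{d+1}/L_0\to A$, and each $L$ is the kernel of $|\Aut A|$ surjections onto
$A$. Hence the number of lattices $L$, and thus of Ehrhart polynomials, is at most
\begin{equation}\label{eq:first}
  V^{\,d-\eta-(1-\lambda)\rho+o(1)} .
\end{equation}
On the other hand, each pair determines $L\cap U$. Since $h^*$ is determined by $V$
and $h_1^*,\dots,h_{d-1}^*$, Lemma~\ref{lem:tail} bounds the number of Ehrhart
polynomials by
\begin{equation}\label{eq:second}
  V^{\,\lambda\rho+(1-\kappa)(d-1)+o(1)} .
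\end{equation}
In the geometric mean of \eqref{eq:first} and \eqref{eq:second} with weights
$\lambda$ and $1-\lambda$, the parameter $\rho$ cancels. We obtain the bound
$V^{d-1-\delta+o(1)}$, where
\begin{equation}\label{eq:saving}
  \delta=\lambda(\eta-1)+(1-\lambda)\kappa(d-1)\ge\frac{\eta-1}2+\frac{d-1}{16\eta}.
\end{equation}
If $\eta\ge1+\sqrt d/15$, the first summand is at least $\sqrt d/30$. Otherwise
$\eta\le0.8\sqrt d$, and the second summand is at least $\sqrt d/30$. Summing over
$\rho$, $A$ and $V\le N$ gives $|\Tm_d(N)|\le N^{d-\sqrt d/30+o(1)}$. \qed

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

By enlarging $C$, we may assume that $d$ exceeds any given absolute constant. Let
$R$ be the power of $4$ with $\sqrt d\le R<4\sqrt d$. In this section the constants
in $O(R)$ are absolute.

We construct simplices which depend on many residues modulo primes of size about
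$X$, where $X\to\infty$. We call these residues \emph{digits}, and we arrange them
in $W\ge R^2$ \emph{slots} of $d-O(R)$ digits each. The volume will be at most
$X^{W+O(R)}$. Each slot will first influence \eqref{eq:hstar} at a scale which is
$X$ times finer than that of the previous slot. This will allow us to recover
nearly all digits from the Ehrhart polynomial, one slot after the other.

\subsection{A set system}
Given subsets $S_1,\dots,S_m$ of a set $Y$, we write $w(y)$ for the number of
$S_i$ containing $y$, and $w(Z)=\sum_{y\in Z}w(y)=\sum_k|S_k\cap Z|$.

\begin{lemma}\label{lem:sets}
  There are sets $S_1,\dots,S_m\subseteq Y$ with $m=O(R)$, $|Y|=O(R)$ and
  $W=\sum_i|S_i|\ge R^2$, such that each $S_i$ has three elements lying in no
  other $S_k$, and
  \[
    w(S_i)=|S_1|+\dots+|S_i|+O(R)\qquad(1\le i\le m).
  \]
\end{lemma}

\begin{proof}
  We may ignore the three private elements, since adding them afterwards
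  preserves the other conditions. Let $Y$ be the disjoint union of layers $Y_t$ of
  size $4^t$, for $1\le4^t\le R$. We prescribe $w=4^t$ on $Y_t$ and construct the
  sets greedily.

  Start with the function $r=w$, and call $y$ \emph{alive} while $r(y)>0$. In each
  step, list the alive elements by decreasing $w$, and within a layer by
  decreasing $r$. Let $S$ be the shortest initial segment with $w(S)\ge r(Y)$,
  which exists as $r\le w$. Then lower $r$ by one on $S$. Stop when $r=0$, and
  number the chosen sets in reverse order. Each $y$ lies in exactly $w(y)$ of
  them, so $W\ge R^2$. When $S_i$ is chosen, we have $r(Y)=|S_1|+\dots+|S_i|$ and
  $0\le w(S_i)-r(Y)<R$. It remains to bound the number of steps.

  The values of $r$ on a layer always differ by at most one. Let $t\ge2$, and
  consider a step which meets $Y_{t-1}$ and after which some element of $Y_t$ is
  still alive. In this step $S$ contains all of $Y_t$ and all alive elements of
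  the higher layers. The minimality of $S$ gives
  \[
    16^t-r(Y_t)<r(Y_0\cup\dots\cup Y_{t-1})<16^t/15 .
  \]
  Each such step lowers $r(Y_t)$ by $4^t$, so there are at most
  $\lceil4^t/15\rceil\le4^t/8$ of them. Hence $r(Y_{t-1})\ge16^t/32$ as long as
  $Y_t$ has an alive element. Among the steps in which $Y_t$ is the highest layer
  with an alive element, all but the last therefore use at least $4^t/32$ elements
  of $Y_t$. So there are at most $32\cdot4^t+1$ of these steps, and $m=O(R)$.
\end{proof}

A \emph{slot} is a pair $(i,y)$ with $y\in S_i$. We number the slots by
$\nu(i,y)\in\{1,\dots,W\}$ in order of increasing $i$. By Lemma~\ref{lem:sets}
there is an even integer $K=O(R)$ such that
\begin{equation}\label{eq:kappa}
  \kappa(i,y)=\nu(i,y)-w(S_i)+K/2\in\{1,\dots,K\}
\end{equation}
for all slots. We set
\[
  M=K+2m,\qquad\nu_0=K/2+5M+2m-1,\qquad n=d-4|Y|-K-R,\qquad n'=n-|Y|-2 .
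\]
Thus $M=O(R)$ and $n'=d-O(R)>0$. From now on we compute in $\CC[z]/(z^{n+1})$.

\subsection{The simplices}
Let $B=\bigoplus_{h=1}^R\Z/2^h$, with standard generators
$\varepsilon_1,\dots,\varepsilon_R$. For $\tau\in B$ put
\[
  \Phi(g)=\prod_he^{z\{g(\varepsilon_h)\}},\qquad
  \Phi_\tau=\E_g\bigl[\Phi(g)e^{2\pi\mathrm{i}g(\tau)}\bigr].
\]
Then $\Phi_0$ is a unit. For $\tau=\sum_{h\in H}2^{h-1}\varepsilon_h$, summing
geometric series gives
\[
  \Phi_\tau=\Phi_0\prod_{h\in H}\frac{1-e^{z/2^h}}{1+e^{z/2^h}} .
\]
Up to a common unit factor, these are the products $\prod_h(1\pm e^{z/2^h})$, which
span the same space as the exponentials $e^{kz/2^R}$ with $0\le k<2^R$. Since
$2^R\ge d>n'$, they span $\CC[z]/(z^{n'+1})$. So there are
$\tau_1,\dots,\tau_{n'}\in B$ of order two such that
$\Phi_0,\Phi_{\tau_1},\dots,\Phi_{\tau_{n'}}$ are linearly independent modulo
$z^{n'+1}$. We put $\tau_j=0$ for $j=0$ and for $n'<j\le n$. By the choice of
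$n'$, for each $i$ the elements
\begin{equation}\label{eq:indep}
  z^2(e^{-z}-1)^{|S_i|}\,\Phi_{\tau_j}\qquad(0\le j\le n')
\end{equation}
of $\CC[z]/(z^{n+1})$ are linearly independent. They do not depend on $X$.

\smallskip

For large $X$, choose distinct primes $p_1,\dots,p_m,q_0\in[X,2X]$ and primes
$q_1\asymp X^{2M}$, $q_2\asymp X^M$. Let
\[
  A=A_1\oplus\dots\oplus A_m\oplus\Z/q_0^K\oplus\F_{q_1}^2\oplus\F_{q_2}^4\oplus B,
  \qquad A_i=\F_{p_i}^{S_i}\oplus\F_{p_i}^2 .
\]
Then $|A|\asymp X^{W+9M}$. This is the primary decomposition of $A$, so every
subgroup splits accordingly. Write $e_y$ for the unit vectors of $\F_{p_i}^{S_i}$
and $\ell_\kappa=(1,\kappa)\in\F_{p_i}^2$. We define elements of $A$ by their
components:
\[
  \begin{array}{ll|ccccc}
    & & A_i & \Z/q_0^K & \F_{q_1}^2 & \F_{q_2}^4 & B\\ \hline
    u_y & (y\in Y) & (e_y,0) & 0 & 0 & 0 & 0\\
    u'_y & (y\in Y) & (e_y,\ell_{\kappa(i,y)}) & 0 & 0 & * & 0\\
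    v_\kappa & (1\le\kappa\le K) & (0,\ell_\kappa) & q_0^{K-\kappa} & 0 & * & 0\\
    x_j & (1\le j\le n) & (a_{ij},0) & 0 & * & * & \tau_j
  \end{array}
\]
In the first two rows, the $A_i$-component is zero if $y\notin S_i$. The starred
entries and the vectors $a_{ij}\in\F_{p_i}^{S_i}$ are chosen independently and
uniformly at random. The \emph{digits} of the slot $(i,y)$ are the coordinates
$a_{ijy}$ with $1\le j\le n$. Finally, let
\[
  x_0=-\sum_{j\ge1}x_j-\sum_\kappa v_\kappa-\sum_h\varepsilon_h,\qquad
  a_{i0}=-\sum_{j\ge1}a_{ij}.
\]
The $d+1$ elements $\pm u_y$, $\pm u'_y$, $v_\kappa$, $\varepsilon_h$,
$x_0,\dots,x_n$ have sum zero, so they define a lattice $d$-simplex with
$\Vol\le|A|$.

The roles are as follows. The $u_y$ set the scale of a slot roughly, and the
$u'_y$ and $v_\kappa$ adjust it exactly. The primes $q_1$ and $q_2$ damp
interactions between digits. The group $B$ sends the digits of one slot in
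independent directions.

\subsection{Expanding the $h^*$-polynomial}
Put $f_z(t)=ze^{z\{t\}}/(e^z-1)-1=z\sigma(t)+O(z^2)$. We write $[\,\cdot\,]$ for
the indicator of a condition. Then
\[
  e^{z\{t\}}=\frac{e^z-1}z\bigl(1+f_z(t)\bigr),\qquad
  e^{z\{t\}+z\{-t\}}=e^z\bigl(1+(e^{-z}-1)[t=0]\bigr).
\]
So \eqref{eq:hstar} equals a fixed unit times $\sum_TE_T$, where
\[
  E_T=(e^{-z}-1)^{|T_0|}\;\E_g\Bigl(\Phi(g)\,[g|_D=0]\prod_{l\in T_1}f_z(g(l))\Bigr).
\]
Here $T=T_0\cup T_1$, where $T_0$ is a subfamily of the $u_y,u'_y$ and $T_1$ is a
subfamily of the $v_\kappa,x_0,\dots,x_n$, and $D$ is the subgroup generated by
$T_0$. As $E_T$ is divisible by $z^{|T|}$, we only need to consider $|T|\le n$.
Then $T$ omits one of $x_0,\dots,x_n$. Hence the random components of the members
of $T$ are independent and uniform, even if $x_0\in T$.

On $\frac1{|A|}\Z/\Z$ the mean of $f_z$ is $O(1/|A|)$. We represent the zero
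frequency by $\xi=|A|$ and the other frequencies by integers with
$|\xi|\le|A|/2$. Then all Fourier coefficients satisfy
$\|\hat f_z(\xi)\|\ll1/|\xi|$, and
\begin{equation}\label{eq:ET}
  E_T=\frac{(e^{-z}-1)^{|T_0|}}{|D|}\sum_{\tau\in B}\Phi_\tau
  \sum_{(\xi_l)_{l\in T_1}}\Bigl[\sum_l\xi_l\,l\in\tau+D\Bigr]\prod_l\hat f_z(\xi_l).
\end{equation}
We draw two conclusions. First, let $\Lm_k\subseteq\F_{p_k}^{T_1}$ be the space of
those $\xi$ for which the $A_k$-component of $\sum\xi_ll$ lies in $D$. Once the
starred entries are fixed, $E_T$ depends only on $\Lm_1,\dots,\Lm_m$. Second,
\begin{equation}\label{eq:ETbound}
  \|E_T\|\ll\sum_\xi\frac1{\prod_l|\xi_l|}\cdot\frac{[\sum_l\xi_l\,l\in D+B]}{|D|}.
\end{equation}
The last fraction is a product of local factors, one for each odd prime dividing
$|A|$. If $\xi_l$ is restricted to the multiples of an integer $e$, the sum of
$1/|\xi_l|$ is $O(\log X/e)$. We then say that the restriction \emph{saves} $e$.

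With probability $1-O(1/X)$ the following conditions hold.
\begin{itemize}
\item[(G1)] If $J\subsetneq\{0,\dots,n\}$ and $S\subseteq S_i$ satisfy
  $|J|\le|S|$, then the restrictions of the $a_{ij}$, $j\in J$, to $S$ are linearly
  independent. In particular, no digit is zero.
\item[(G2)] The $q_1$-component of each $x_j$ is nonzero, and the $q_2$-components
  of each triple $u'_y,v_\kappa,x_j$ are linearly independent.
\end{itemize}
For a slot $\nu=\nu(i,y)$ and $1\le j\le n$, we define
\[
  T_{\nu,j}=\{u_t: t\in S_i\setminus\{y\}\}\cup\{u'_y,\;v_{\kappa(i,y)},\;x_j\}.
\]

\begin{lemma}\label{lem:terms}
  There are a choice of the starred entries and a set $\Omega$ containing at least
  half of all arrays of digits, such that on $\Omega$ the conditions {\rm(G1)} and
  {\rm(G2)} hold and each $T$ is of one of the following types.
  \begin{itemize}
  \item[(a)] $E_T$ takes $O(1)$ values.
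  \item[(b)] For some $\nu$, the term $E_T$ depends only on the digits of the slots
    $1,\dots,\nu$, and $\|E_T\|\le X^{-\nu-\nu_0-1+o(1)}$.
  \item[(c)] $T=T_{\nu,j}$, the term $E_T$ depends only on the digits of the slot
    $\nu$, and $\|E_T\|\le X^{-\nu-\nu_0+o(1)}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  We prove the statements on dependence under (G1) and (G2), and the bounds for
  the expectation of $\|E_T\|$ times the indicator of (G1) and (G2). This
  suffices. Indeed, there are $O(1)$ terms, so by Markov's inequality all bounds
  hold with probability $1-o(1)$ after multiplication by $\log X$. We then fix the
  starred entries by averaging.

  Let $J=\{j:x_j\in T\}$ and $Z=\{y: u_y\in T\text{ or }u'_y\in T\}$. Let $\mu$ be
  the number of elements $u'_y$ and $v_\kappa$ in $T$. If $J=\emptyset$, then $E_T$
  does not depend on the digits.

  \smallskip
  \emph{Case 1: $|J|\ge2$, or $|J|=1$ and $\mu\ge3$.}
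  If $|J|\le|S_k\setminus Z|$, then (G1) forces every $\xi\in\Lm_k$ to vanish at
  the $x_j$, so $\Lm_k$ does not depend on the digits. If this holds for all $k$,
  then $T$ has type (a). Otherwise, let $i$ be maximal with
  $|J|>|S_i\setminus Z|$, and let $\nu$ be the number of the last slot $(i,y)$.
  Then $E_T$ depends only on the slots $1,\dots,\nu$.

  The local factors in \eqref{eq:ETbound} are independent random variables. We
  estimate them for fixed $\xi$.
  \begin{itemize}
  \item At $p_k$ we have $|D\cap A_k|\ge p_k^{|S_k\cap Z|}$. If the coefficient of
    some $x_j$ is prime to $p_k$, the $\F_{p_k}^{S_k}$-component of $\sum\xi_ll$ is
    uniform. It has to vanish outside $Z$, so the local factor has mean at most
    $p_k^{-|S_k|}$. Otherwise, divisibility saves $p_k^{|J|}$. Either way we gain
    the power of $p_k$ with exponent
    \[
      \min\bigl(|S_k|,\;|S_k\cap Z|+|J|\bigr)\ge|S_k\cap S_i| .
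    \]
  \item At $q_1$ we gain $q_1^{\min(2,|J|)}$ in the same way.
  \item At $q_2$ the local factor has mean $q_2^{-4}$ if some $\xi_l$ is prime to
    $q_2$. Otherwise, divisibility saves $q_2^{|T_1|}$. In that case the mean of
    the local factor is the probability that a random linear form on $\F_{q_2}^4$
    vanishes at the $\mu'$ elements $u'_y\in T$, which is at most
    $q_2^{-4}+q_2^{-\mu'}$. Either way we gain $q_2^{\min(4,|J|+\mu)}$, up to a
    constant.
  \end{itemize}
  The primes $q_1$ and $q_2$ together give at least $X^{6M}$. So the expectation
  of $\|E_T\|$ is at most $X^{-w(S_i)-6M+o(1)}$. By \eqref{eq:kappa} we have
  $w(S_i)+6M\ge\nu-K/2+6M=\nu+\nu_0+1$. Hence $T$ has type (b).

  \smallskip
  \emph{Case 2: $J=\{j\}$ and $\mu\le2$.}
  If $T$ contains no $v_\kappa$, each $\Lm_k$ is a subspace of $\F_{p_k}$, and $T$
  has type (a). So assume that $T$ contains some $v_\kappa$, and hence at most one
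  $u'_y$. Fix $k$.

  Suppose that $D\cap A_k$ is the direct sum of $\F_{p_k}^{S_k\cap Z}$ and a
  subspace of $\F_{p_k}^2$. Then $\Lm_k$ depends only on whether $a_{kj}$ is
  supported in $Z$, and by (G1) it does not depend on the digits.

  The only other possibility is that $T_1=\{x_j,v_\kappa\}$ and that $u'_y\in T$,
  $u_y\notin T$ for some $y\in S_k$. Let $\xi,\xi'$ be the coefficients of
  $x_j,v_\kappa$, and let $\theta$ be the $\F_{p_k}^2$-component of $x_j$. Then
  $(\xi,\xi')\in\Lm_k$ if and only if
  \[
    \xi a_{kj}\text{ is supported in }Z\quad\text{and}\quad
    \xi\theta+\xi'\ell_\kappa=\xi a_{kjy}\,\ell_{\kappa(k,y)} .
  \]
  If $j=0$, then $\theta=-K\cdot(1,\frac{K+1}2)$. This is not a multiple of
  $\ell_{\kappa(k,y)}$, because $K$ is even and $X$ is large. So $\Lm_k$ lies in a
  fixed line, which leaves two possibilities. If $j\ge1$, then $\theta=0$, and
  $\Lm_k=0$ unless $S_k\subseteq Z$ and $\kappa=\kappa(k,y)$. In the latter case
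  $\Lm_k$ is the line $\xi'=a_{kjy}\xi$, and we say that $T$ \emph{reads} the slot
  $(k,y)$.

  If $T$ reads no slot, it has type (a). Otherwise, let $\nu=\nu(i,y)$ be the last
  slot that it reads. The term $E_T$ depends only on the slots read by $T$. Let $c$
  be the number of $k\ne i$ with $S_k\subseteq Z$. For the $m-1-c$ indices $k$ with
  $S_k\not\subseteq Z$ we have $\Lm_k=0$. Together with (G2), this shows that every
  pair $(\xi,\xi')$ contributing to \eqref{eq:ETbound} satisfies
  \begin{equation}\label{eq:rel}
    \alpha\mid\xi,\qquad\beta\mid\xi',\qquad\xi'\equiv a_{ijy}\,\xi\pmod{p_i},
  \end{equation}
  where
  \[
    \alpha=q_1q_2\prod_{S_k\not\subseteq Z}p_k,\qquad
    \beta=q_0^{\kappa(i,y)}q_2\prod_{S_k\not\subseteq Z}p_k .
  \]
  The congruence in \eqref{eq:rel} has probability $1/p_i$, unless $p_i\mid\xi$,
  which saves $p_i$. So the expectation in question is at most
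  $X^{o(1)}/(|D|\alpha\beta p_i)$. We have $|D|\asymp X^{w(Z)+M}$, and
  \eqref{eq:kappa} gives
  \begin{equation}\label{eq:scale}
    |D|\,\alpha\beta p_i\asymp X^{\,\nu+\nu_0+w(Z\setminus S_i)-2c}.
  \end{equation}
  The private elements give $w(Z\setminus S_i)\ge3c$. If $Z\ne S_i$, it follows
  that $w(Z\setminus S_i)-2c\ge1$, and $T$ has type (b). If $Z=S_i$, then $c=0$ and
  $T=T_{\nu,j}$ has type (c).
\end{proof}

\subsection{Recovering the digits}
Let us evaluate the terms of type (c). Let $T=T_{\nu,j}$ with $\nu=\nu(i,y)$, and
write $p=p_i$, $a=a_{ijy}$, $\kappa=\kappa(i,y)$. In this case \eqref{eq:rel} is
equivalent to $\xi x_j+\xi'v_\kappa\in D+B$. So for uniform $g$ subject to
$g|_D=0$ we have
\[
  g(x_j)=\frac{t_1}\alpha-\frac{at}p+g(\tau_j),\qquad
  g(v_\kappa)=\frac{t_2}\beta+\frac tp,
\]
where $t_1\in\Z/\alpha$, $t_2\in\Z/\beta$, $t\in\Z/p$ and $g|_B$ are independent
and uniform. We average over $t_1$ by the multiplication formula
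\[
  \frac1\alpha\sum_{t_1}f_z\Bigl(\omega+\frac{t_1}\alpha\Bigr)
  =f_{z/\alpha}(\alpha\omega)=\frac z\alpha\,\sigma(\alpha\omega)+O(\alpha^{-2}),
\]
and likewise over $t_2$. Since $\alpha$ is odd and $g(\tau_j)\in\{0,\frac12\}$, we
have $\alpha g(\tau_j)=g(\tau_j)$ and
\[
  \sigma\bigl(\omega+g(\tau_j)\bigr)=\tfrac12\sigma(2\omega)
  +e^{2\pi\mathrm{i}g(\tau_j)}\bigl(\sigma(\omega)-\tfrac12\sigma(2\omega)\bigr).
\]
Let $s(b,p)=\sum_{t=1}^{p-1}\sigma(t/p)\sigma(bt/p)$ be the Dedekind sum, and put
$b=-a\alpha/\beta\in\F_p^*$. We obtain
\begin{equation}\label{eq:main}
  E_{T_{\nu,j}}=\frac{z^2(e^{-z}-1)^{|S_i|}}{|D|\,\alpha\beta p}
  \Bigl(\gamma(b)\,\Phi_{\tau_j}+\bigl(\tfrac12s(2b,p)+\tfrac18\bigr)\Phi_0\Bigr)
  +O(X^{-\nu-\nu_0-1}),
\end{equation}
where $\gamma(b)=s(b,p)-\frac12s(2b,p)+\frac18$. The denominator does not depend on
$j$, and it is $\asymp X^{\nu+\nu_0}$ by \eqref{eq:scale}.

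By the reciprocity law, $12p\,s(b,p)$ is an integer congruent to $b+b^{-1}$ modulo
$p$, see \cite{RG}. Hence $24p\,\gamma(b)$ is an integer congruent to
$\frac32b^{-1}$. It follows that
\begin{equation}\label{eq:sep}
  |\gamma(b)-\gamma(b')|\ge\frac1{24p}\qquad\text{for distinct }b,b'\in\F_p^* .
\end{equation}

\smallskip

We now count the arrays in $\Omega$ which give a fixed Ehrhart polynomial, and
hence a fixed value of $\sum_TE_T$. There are $O(1)$ choices for the values of the
terms of type (a). Suppose that these values and the digits of the slots
$1,\dots,\nu-1$ have been chosen. By Lemma~\ref{lem:terms}, every term other than
the $E_{T_{\nu,j}}$ is now either known or at most $X^{-\nu-\nu_0-1+o(1)}$. So
$\sum_jE_{T_{\nu,j}}$ is known up to an error of this size. By \eqref{eq:main} and
the independence of the elements \eqref{eq:indep}, the number $\gamma(b)$ belonging
to each $j\le n'$ is known up to $X^{-1+o(1)}$. By \eqref{eq:sep}, this leaves
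$X^{o(1)}$ choices for the first $n'$ digits of the slot $\nu$. There are
$O(X^{n-n'})$ choices for its other digits.

Thus at most $X^{(n-n')W+o(1)}$ arrays in $\Omega$ share an Ehrhart polynomial. As
$|\Omega|\gg X^{nW}$, we have found $X^{n'W-o(1)}$ different Ehrhart polynomials.
Given a large $N$, choose $X\asymp N^{1/(W+9M)}$ such that $|A|\le N$. Then
\[
  \frac{\log|\Tm_d(N)|}{\log N}\ge\frac{n'W}{W+9M}-o(1)
  \ge n'-\frac{9Md}{R^2}-o(1)=d-O(R)-o(1).
\]
Since $R<4\sqrt d$, this proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:tetra}}

We begin with the upper bound, in the notation of Section~\ref{sec:upper}. The
quadratic coefficient of the Ehrhart polynomial of a tetrahedron is determined by
the normalized volumes of its facets, and these divide $V$. So $V$ and $h_1^*$
leave $V^{o(1)}$ possibilities for the polynomial.

Let $\xi_1$ have minimal height in $L\setminus\R\one$, and let $\xi_2$ have minimal
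height in $L\setminus U$, where $U=\R\one+\R\xi_1$. Both heights are at most $V$,
as $V\Z^4\subseteq L$. At the cost of a factor $O(\log^2N)$, we fix powers of two
$n_1,n_2\le N$ with $n_k\le\hgt(\xi_k)<2n_k$. We claim that, up to factors
$N^{o(1)}$, the number of Ehrhart polynomials is at most each of
\begin{equation}\label{eq:three}
  \frac{N^2}{n_1},\qquad\frac{N^2n_1}{n_2},\qquad Nn_1n_2 .
\end{equation}
The first bound is Lemma~\ref{lem:tail} for $\R\one$. The second is
Lemma~\ref{lem:tail} for $U$, since $L\cap U$ is determined by $\xi_1$ and a
divisor of $V$.

For the third we count lattices. Write
$\Z^4/\langle\one,\xi_1,\xi_2\rangle\cong\Gamma\oplus\Z$, where
$\Gamma=\Z/t\oplus\Z/t'$ and $t\mid t'$. The group $\Gamma$ has
$\sum_{a\mid t,\,b\mid t'}\gcd(a,b)\le tN^{o(1)}$ subgroups. One of index $k$ is the
torsion part of at most $k\cdot N/k=N$ subgroups of $\Gamma\oplus\Z$ of index at
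most $N$. So $\xi_1$ and $\xi_2$ leave at most $tN^{1+o(1)}$ choices for $L$.

The coordinates of $\xi_1$ are congruent modulo $t$ but not all equal, and the same
holds for $\xi_2$. Hence $\xi_1$ leaves $N^{o(1)}$ choices for $t$. Moreover, some
coordinate of $\xi_2$ has absolute value at least $t/2$. If the other three
coordinates have height $h$, this coordinate has $O(n_2/(ht))$ possible values. So
$t$ leaves $n_2N^{o(1)}/t$ choices for $\xi_2$, and the third bound follows.

The geometric mean of \eqref{eq:three} with weights $\frac12,\frac14,\frac14$ is
$N^{7/4}$. This proves the upper bound.

\smallskip

For the lower bound, let $n=N^{1/4}$. Choose a prime $V\in[N/2,N]$, a prime
$a\in[n,2n]$, and an even number $b\in[20n^2,40n^2]$ such that $b/2$ is prime and
$a\nmid b+2$. There are $N^{7/4-o(1)}$ such triples. We put $c=a+b+2$ and consider
the tetrahedron given by $A=\Z/V$ and $\psi=(2,a,b,-c)$. The entries of $\psi$ are
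pairwise coprime, except that $\gcd(2,b)=2$.

By \eqref{eq:hstar}, we have
$\sum_k(k-2)^2h_k^*=\sum_{t\in\Z/V}\bigl(\sum_l\sigma(\psi_lt/V)\bigr)^2$. The
diagonal terms depend only on $V$. So the Ehrhart polynomial determines the sum
$\Sigma$, over the six pairs $\{w,w'\}$ of entries of $\psi$, of
\[
  \sum_{t=1}^{V-1}\sigma\Bigl(\frac{wt}V\Bigr)\sigma\Bigl(\frac{w't}V\Bigr)
  =-\frac1{4V}\sum_{\substack{0<|\xi|,|\xi'|<V/2\\ V\mid\xi w+\xi'w'}}
  \cot\frac{\pi\xi}V\cot\frac{\pi\xi'}V .
\]
Since $\cot(\pi\xi/V)=V/(\pi\xi)+O(1)$, the solutions of $\xi w+\xi'w'=0$
contribute $V\gcd(w,w')^2/(12ww')+O(\log N)$. A nonzero value of $\xi w+\xi'w'$ is
$O(N^{3/2})$, so it is divisible by at most one of our primes $V$. The absolute
values of the remaining terms, summed over all $V$, are therefore $O(N\log^2N)$.
Hence at least half of the triples satisfy
\[
  12\Sigma=V\Bigl(\frac1{2a}+\frac2b-\frac1{2c}\Bigr)+O(\log^3N).
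\]
Here we used that $\frac1{ab}-\frac1{ac}-\frac1{bc}=\frac2{abc}=O(1/N)$.

Distinct values of $\frac1{2a}$ differ by at least $1/(4n^2)$. For fixed $a$, the
function $\frac2b-\frac1{2c}$ of $b$ takes values in $(0,1/(10n^2))$ and has
derivative at most $-\frac3{2b^2}$. So the values of the bracket at distinct pairs
$(a,b)$ differ by $\gg1/N$. Thus only $O(\log^3N)$ of these triples share an
Ehrhart polynomial. \qed

\section{Proof of Proposition \ref{prop:soft}}

(1) The upper bound holds because $0\le h_k^*\le N$. For the lower bound, let
$Q=[0,2]^{d-1}$. For $0\le j<d$, let $v_j\in Q$ have its first $j$ coordinates equal
to $1$ and the others equal to $0$, and put $\mu_j(x)=1-\|x-v_j\|_1$. For a
positive integer $H$ and $c=(c_0,\dots,c_{d-1})\in\{0,\dots,H\}^d$, the function
\[
  \omega_c=2d^2H+\sum_j\bigl(c_j\mu_j+(H-c_j)\min(0,\mu_j)\bigr)
  =\omega_0+\sum_jc_j\max(0,\mu_j)
\]
is positive and concave on $Q$. It is affine with integer coefficients on the cells
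of a fixed rational subdivision. So a fixed dilate of
$P_c=\{(x,y):x\in Q,\ 0\le y\le\omega_c(x)\}$ is a lattice polytope of volume
$O(H)$. The number of lattice points in $kP_c$ exceeds that in $kP_0$ by
$\sum_jc_jE_j(k)$, where
\[
  E_j(k)=\sum_{x\in kQ\cap\Z^{d-1}}\max(0,k-\|x-kv_j\|_1),\qquad
  \sum_{k\ge0}E_j(k)\,t^k=\frac{t(1+t)^j}{(1-t)^{d+1}} .
\]
The $E_j$ are thus linearly independent polynomials, and we obtain $(H+1)^d$
different Ehrhart polynomials.

\smallskip

(2) Consider a sequence of simplices with groups $G_n$ and lattices $L_n$. After
passing to a subsequence, each $\xi\in\Z^{d+1}$ lies either in all but finitely
many $L_n$, or in only finitely many. The vectors of the first kind form a
subgroup $L$. It is finitely generated, so for large $n$ the group $G_n$ lies in
the annihilator $G\subseteq(\R/\Z)^{d+1}$ of $L$. Comparing Fourier coefficients,
we see that the uniform measures on the $G_n$ converge weakly to the Haar measure
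of $G$.

On each component of $G$, each coordinate is either constant or vanishes only on a
null set. So $\{x_0\}+\dots+\{x_d\}$ is continuous almost everywhere on $G$, and
the coefficients of $h^*/\Vol$ converge to its distribution. There are countably
many subgroups $L$, which proves the first claim. Consequently, the directions of
the nonzero vectors $(h_1^*,\dots,h_d^*)$ have countable closure in the unit sphere
of $\R^d$. As $d\ge2$, this closure is nowhere dense. \qed

\end{document}
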